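# Finite-Sample Valid Tests for Monotone Spillover Effects without an Exposure Mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing finite-sample tests for monotone spillover effects assume that interference acts through a known exposure mapping. We remove this assumption and determine the cost of removing it. We give a closed-form $p$-value for the hypothesis that treating more units never raises the outcome of a control unit. It is valid in finite samples under arbitrary interference and requires no splitting of the network. For Bernoulli designs with overlap on bounded-degree networks, the test detects average violations of order $\alpha^{-1/2}n^{-1/4}$, where $n$ is the number of focal units and $\alpha$ is the level. This order is optimal: below it, no valid test has worst-case power appreciably above $\alpha$. If each outcome depends on at most $D$ unknown treatments, the optimal order at a fixed level is $D^{1/4}n^{-1/2}$, throughout the range $1\le D\le n$.

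**Keywords:** causal inference, exposure mapping, interference, minimax testing, monotone spillover

## 1 Introduction

When the treatment of one unit affects others, the direction of the spillover is often the main question. A policing experiment, for example, may ask whether additional patrols can ever raise crime on an untreated street.

Huang, Li and Toulis (2025), henceforth HLT, gave a finite-sample valid test of this monotonicity hypothesis. They split the network, run a conditional randomization test for each pair of adjacent exposure levels, and combine the results. Their procedure builds on Athey et al. (2018), Puelz et al. (2022) and Caughey et al. (2023). Liu, Shaikh and Zhong (2026) avoid separate contrast tests by adapting the pairwise imputation method of Zhong (2024).

Both tests require a correctly specified exposure mapping. This is a serious requirement, because no specification test for such a mapping has uniform power against richer mappings (Gao et al., 2026). If the mapping is wrong, a rejection need not indicate any failure of monotonicity.

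In this paper we prove the finite-sample guarantee of HLT's Theorems 1 and 2, for a new test, without any exposure assumption. The network serves only to direct the power of the test. We then prove lower bounds for all valid tests. Under Bernoulli designs on bounded-degree networks, they show that our test has the optimal rate at every range of interference. This also addresses, for the larger null hypothesis, the question of power that HLT leave open.

Several earlier ideas enter our work. Choi (2017, 2018) dispenses with a correct exposure mapping by *assuming* monotone effects, whereas we test monotonicity. Chen, Roth and Spiess (2026) study tests of monotonicity without interference. Our validity proof combines summation by parts, as in Stein (1986), with the classical bound on the total influence of a monotone function (O'Donnell, 2014). We merge contrasts by averaging e-values (Vovk and Wang, 2021). Our lower bounds are inspired by the random monotone functions of Talagrand (1996), which Belovs and Blais (2016) used in property testing. They also use the behavior of exponential Poisson processes under random shifts (Ruzmaikina and Aizenman, 2005) and the gambler's doubling strategy.

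Section 2 states the hypothesis and Section 3 outlines the method. Sections 4 and 5 treat Bernoulli and arbitrary designs. Section 6 establishes optimality and Section 7 concludes. Proofs are in the Appendix.

## 2 Problem Setup

There are $N$ units with fixed potential outcomes $Y_i(z)$, $z\in\{0,1\}^N$. We call such a collection a *population*. We observe $Z\sim P$, where the design $P$ is known, and $Y^{\rm obs}=Y(Z)$. Write $|z|=\sum_jz_j$, and let $z^{j,a}$ be $z$ with coordinate $j$ set to $a$. The control outcome of unit $i$ is $Y_i^0(z)=Y_i(z^{i,0})$.

The analyst has an undirected network without self-loops. Its neighborhoods are $\mathcal N_i$, and $w_i(z)=\sum_{j\in\mathcal N_i}z_j$ counts treated neighbors. HLT's exposure assumption, in its leading case, is as follows.

**Assumption 1.** There are functions $y_i$ such that $Y_i(z)=y_i(z_i,w_i(z))$ for all $i$ and $z$.

We use Assumption 1 only to describe alternatives. None of our validity results needs it.

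### 2.1 Null hypothesis of monotone spillover effects

We test
$$
H_0^*:\qquad Y_i^0(z)\ge Y_i^0(z')\quad\text{for all $i$ and all $z\le z'$},
$$
where the order is coordinatewise. Under Assumption 1 this is HLT's hypothesis that each $y_i(0,\cdot)$ is nonincreasing. It also contains their hypothesis for every other exposure mapping that is nondecreasing in $z$.

For $D\ge1$, let $H_0^*(D)$ add the requirement that each $Y_i^0$ depends on at most $D$ coordinates. These coordinates are unknown and may be unrelated to the network. Thus $H_0^*(N)=H_0^*$.

**Example 1 (Weak distant spillovers).** Let $Y_i(z)=1-\{|z|-w_i(z)\}/N$. Each treated non-neighbor lowers the outcome by $1/N$, so $H_0^*$ holds. At every assignment, however, the outcome vector is an increasing affine function of $(w_i(z))_i$. HLT's $p$-values based on ranks or on the plain difference in means are unchanged by such functions. Their test therefore rejects this true null exactly as often as it rejects the noiseless alternative $y_i(0,w)=w$.

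Any prespecified nondecreasing map from $\mathbb R$ to $[0,1]$, applied to the outcomes, preserves $H_0^*(D)$. We apply such a map and take outcomes to lie in $[0,1]$ from now on. Remark 3 shows that fixing a scale is necessary.

## 3 Overview of Main Method

The method has three steps.

**Step 1.** For each exposure level $k=0,\dots,K-1$, compute a weighted contrast $\hat\tau_k$ between control units with $k+1$ and with $k$ treated neighbors.

**Step 2.** Bound $\mathbb E(\hat\tau_k)_+^2$ under the null by a number $\kappa_k$ that depends only on the design, the network and $D$. Here $x_+=\max(x,0)$.

**Step 3.** Average the ratios $(\hat\tau_k)_+^2/\kappa_k$ and report the reciprocal.

Step 2 is possible because the null hypothesis limits the dependence between outcomes. A bounded monotone function cannot be very sensitive to many treatments at a typical assignment. Step 3 allows any dependence between contrasts, so each of them can use the whole network.

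## 4 Methodology under Non-Uniform Bernoulli Design

Suppose that the $Z_j$ are independent with known probabilities $p_j\in[0,1]$. Put
$$
\xi_j(z)=z_j-p_j,\qquad v_j=p_j(1-p_j).
$$

### 4.1 A single contrast

Fix $k$, which we suppress in the notation. For $j\in\mathcal N_i$, define
$$
e_{ij}(z)=\mathbf 1\{z_i=0,\ w_i(z)-z_j=k\},\qquad c_i=\sum_{j\in\mathcal N_i}\mathbb E[v_je_{ij}(Z)].
$$
Choose in advance any set $\mathcal F$ of $n\ge1$ *focal units* with $c_i>0$. Their neighborhoods may overlap. Set
$$
g_i(z)=\frac1{c_i}\sum_{j\in\mathcal N_i}e_{ij}(z)\,\xi_j(z),\qquad
\hat\tau=\frac1n\sum_{i\in\mathcal F}g_i(Z)\left(Y_i^{\rm obs}-\tfrac12\right). \tag{1}
$$
With equal treatment probabilities, $\hat\tau$ is the Horvitz–Thompson contrast of the centered outcomes.

To calibrate it, let
$$
\mu_i=\sum_{j\in\mathcal N_i}p_j,\qquad \ell_i=\frac{k+1+\mu_i}{c_i},\qquad b_j=\sum_{i\in\mathcal F\cap\mathcal N_j}\frac1{c_i}.
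$$
Let $A_D^2$ be the sum of the $D$ largest numbers among $b_1^2v_1,\dots,b_N^2v_N$, and define
$$
\kappa=\frac1{4n^2}\sum_{i\in\mathcal F}\ell_i\Big(A_D+\sum_{j\in\mathcal N_i\cup\{i\}}b_jv_j\Big). \tag{2}
$$

### 4.2 The full monotone hypothesis

**Algorithm 1.** For $k=0,\dots,K-1$, compute $\hat\tau_k$ from (1) and $\kappa_k$ from (2). Take $D=N$ if nothing is known about the interference. Output
$$
\mathrm{pval}=\min\Big\{1,\ \Big(\frac1K\sum_{k=0}^{K-1}\frac{(\hat\tau_k)_+^2}{\kappa_k}\Big)^{-1}\Big\}.
$$

**Theorem 1.** *For every network and every non-uniform Bernoulli design, $H_0^*(D)$ implies $\mathbb E(\hat\tau_k)_+^2\le\kappa_k$ for each $k$. Consequently,*
$$
\mathbb P(\mathrm{pval}\le\alpha)\le\alpha\quad\text{for all }\alpha\in[0,1].
$$

**Remark 1 (Comparison with previous literature).** With $D=N$, Theorem 1 has the conclusion of HLT's main theorem without its exposure assumption. It covers contagion, cascades and equilibrium effects of any strength, provided they are monotone. Our test is calibrated by a moment inequality and can be conservative. When the exposure mapping is trusted, a randomization test may well be more powerful.

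## 5 Methodology under Arbitrary Designs

For a general design, replace $p_j$ in $\xi_j$ and $v_j$ by $\mathbb P(Z_j=1\mid Z_{-j}=z_{-j})$, defined arbitrarily in $[0,1]$ on null events. Keep the definitions of $c_i$, $g_i$, $b_j$ and $\hat\tau$. Write
$$
\partial_jf(z)=f(z^{j,1})-f(z^{j,0}),\qquad \Xi=\sum_jb_j\xi_j.
$$
In place of (2), use
$$
\kappa=\frac1{4n^2}\sum_{i\in\mathcal F}\Big(\|g_i\|_\infty\,\mathbb E|\Xi|+\sum_jb_j\,\mathbb E\big[v_j|\partial_jg_i|\big]\Big). \tag{3}
$$
Contrasts with no focal units are omitted, and $0/0=0$. If no contrast remains, we set $\mathrm{pval}=1$.

**Theorem 2.** *For every network and every design, the conclusions of Theorem 1 hold under $H_0^*$ when $\kappa_k$ is given by (3).*

Under complete randomization no contrast remains. No other test is informative there either. Outcomes on the set $\{|z|=t\}$ always extend to a null population, by setting them to $1$ below this set and to $0$ above it. Hence every valid test has power at most $\alpha$ against every alternative.

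**Remark 2 (The constant in (3) is sharp).** Take $n$ disjoint pairs, with $n$ even, and $K=1$. In pair $i$, the focal unit is never treated and its partner $j(i)$ is treated independently with probability $1/2$. Then (3) equals $\pi_n+1/n$, where $\pi_n=\binom n{n/2}2^{-n}$. The null population $Y_i(z)=\mathbf 1\{|z|-z_{j(i)}<n/2\}$ gives $\hat\tau=1$ with probability $\pi_n$. At level $\pi_n+1/n$, the ratio of size to level therefore tends to one.

## 6 Power and Optimality

Fix $k$ and $\mathcal F$, and let $\Delta=\max_j|\mathcal N_j\cap\mathcal F|$. Let $\mathcal A(\delta)$ consist of the populations that satisfy Assumption 1 and have
$$
\tau:=\frac1n\sum_{i\in\mathcal F}\{y_i(0,k+1)-y_i(0,k)\}\ge\delta .
$$
Individual effects may have either sign, and other contrasts are unrestricted.

A Bernoulli design has *overlap* $\eta\in(0,1]$ if $\ell_i\le1/\eta$ for all $i\in\mathcal F$. This holds, for example, when degrees are bounded, focal units have at least $k+1$ neighbors, and the $p_j$ are bounded away from $0$ and $1$.

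**Theorem 3.** *Consider a Bernoulli design with overlap $\eta$, and let*
$$
\rho_D=(\Delta/n)^{1/2}\min(D,n/\Delta)^{1/4}.
$$
*At level $\alpha$, Algorithm 1 has power at least $1-\varepsilon$ throughout $\mathcal A(\delta)$ whenever*
$$
\delta\ge2\sqrt{K/\eta^3}\,\big(\alpha^{-1/2}+\varepsilon^{-1/2}\big)\,\rho_D.
$$

The next theorem applies to every test, including randomized ones. Define
$$
\mathcal E(z)=\{i\in\mathcal F:w_i(z)>k\},\qquad
\sigma=\min\big\{\operatorname{sd}|\mathcal E(Z)|,\ \Delta\operatorname{sd}|Z|\big\}.
$$

**Theorem 4.** *Let $\varepsilon\in(0,1)$.*

*(a) There are $c>0$ and $n_0$, depending only on $\varepsilon$, with the following property. Take any design, any network, and any $n\ge n_0$ focal units with at least $k+1$ neighbors each. Then every level-$\alpha$ test of $H_0^*$ satisfies*
$$
\inf_{\mathcal A(\delta)}\mathrm{power}\le\alpha+\varepsilon\qquad\text{for }\ \delta=c\min\{1,(\alpha\sigma)^{-1/2}\}.
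$$

*(b) Consider a Bernoulli design with overlap $\eta$ on a network with degrees at most $d$. There are $c>0$ and $n_0$, depending only on $(\varepsilon,\eta,d)$, such that for all $n\ge n_0$ and $D\ge1$, every level-$\alpha$ test of $H_0^*(D)$ satisfies*
$$
\inf_{\mathcal A(\delta)}\mathrm{power}\le2\alpha+\varepsilon\qquad\text{for }\ \delta=c\min(D,n)^{1/4}n^{-1/2}.
$$

Let $\delta^*(D)$ be the infimum of the $\delta\in(0,1]$ for which some level-$\alpha$ test of $H_0^*(D)$ has power at least $\beta$ throughout $\mathcal A(\delta)$. Set $\delta^*(D)=1$ if there is no such $\delta$.

**Corollary 1.** *Consider any Bernoulli design with overlap $\eta$, on any network with degrees at most $d$, and let $n$ be large.*

*(i) If $\alpha+\varepsilon\le\beta\le1-\varepsilon$, then, with constants depending only on $(\varepsilon,\eta,d)$,*
$$
\delta^*(N)\asymp\min\{1,\ \alpha^{-1/2}n^{-1/4}\}.
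$$

*(ii) If $2\alpha<\beta<1$, then, uniformly in $D$ and with constants depending only on $(\alpha,\beta,\eta,d)$,*
$$
\delta^*(D)\asymp\min(D,n)^{1/4}\,n^{-1/2}.
$$

*Algorithm 1, with $K\le d$, attains both rates.*

Thus not knowing *which* treatments affect a unit costs nothing in rate, as long as their number is bounded. Not knowing *how many* affect it slows the rate from $n^{-1/2}$ to $n^{-1/4}$. Part (i) also shows that the polynomial dependence on $\alpha$, which arises from Markov's inequality, is intrinsic to the problem.

**Remark 3 (A fixed scale is necessary).** Suppose that a test has level $\alpha$ under $H_0^*$ for all real-valued outcomes. Take any $[0,1]$-valued population satisfying Assumption 1. For every $x$, the population $y_i(z_i,w_i(z))+x-|z|$ satisfies $H_0^*$. Integrating over $x\in[0,L+N]$ shows that the average power against $y+s$, $s\in[0,L]$, is at most $\alpha(1+N/L)$. The infimum of the power over shifts is therefore at most $\alpha$.

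**Remark 4 (Growing degrees).** For $D=N$, the rate $\alpha^{-1/2}(\Delta/n)^{1/4}$ of Theorem 3 is also sharp in $\Delta$ in the worst case. Take $k=0$ and $n/\Delta$ disjoint stars, each with $\Delta$ never-treated focal leaves and a center treated with probability $1/2$. Overlap holds with $\eta=1/6$. Apply Theorem 4(a) to one leaf per star, for which $\sigma=\frac12\sqrt{n/\Delta}$, and copy the control outcomes of that leaf to the others. Copying preserves both $H_0^*$ and $\mathcal A(\delta)$.

## 7 Concluding Remarks

Monotonicity of spillovers can be tested in finite samples without a model for the interference, and under Bernoulli designs on bounded-degree networks the cost is now known in order. The cost is large. In Remark 2 with $n=10^4$, rejection at the 5% level requires $\hat\tau$ of about $0.40$. Reporting the $p$-value as a function of $D$ shows how much a conclusion depends on limiting the range of interference.

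We have not determined the leading constant of $\delta^*$, or its dependence on $\alpha$ for intermediate $D$. Matching bounds for each network of growing degree, and for each non-Bernoulli design, also remain open.

# Supplementary Material

## A Proof of Results

### A.1 Proof of Theorems 1 and 2

Under any design, conditioning on $Z_{-j}$ gives
$$
\mathbb E[\xi_jf]=\mathbb E[v_j\,\partial_jf]\quad\text{for every function }f. \tag{4}
$$
Put $\tilde Y_i=Y_i^0-\frac12$ and $S=\sum_{i\in\mathcal F}g_i\tilde Y_i$. Since $g_i$ vanishes when $z_i=1$, we have $S(Z)=n\hat\tau$. Exchanging the sums gives
$$
S=\sum_j\xi_jV_j,\qquad V_j=\sum_{i\in\mathcal F\cap\mathcal N_j}c_i^{-1}e_{ij}\tilde Y_i .
$$
Here $|V_j|\le b_j/2$. Also $\partial_jV_j\le0$ under the null, because $e_{ij}$ does not depend on $z_j$. Hence
$$
\partial_j(V_jS_+)=(\partial_jV_j)\,S_+(z^{j,1})+V_j(z^{j,0})\,\partial_j(S_+)\le\tfrac12b_j|\partial_jS|.
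$$
By (4),
$$
\mathbb ES_+^2=\sum_j\mathbb E[\xi_jV_jS_+]\le\tfrac12\sum_jb_j\,\mathbb E\big[v_j|\partial_jS|\big]. \tag{5}
$$
The product rule and $\partial_j\tilde Y_i\le0$ give
$$
|\partial_jS|\le\sum_{i\in\mathcal F}\Big\{\tfrac12|\partial_jg_i|+\|g_i\|_\infty(-\partial_j\tilde Y_i)\Big\}. \tag{6}
$$
A second use of (4) yields
$$
\sum_jb_j\,\mathbb E[v_j(-\partial_j\tilde Y_i)]=-\mathbb E[\Xi\,\tilde Y_i]\le\tfrac12\mathbb E|\Xi|. \tag{7}
$$
Together, (5)–(7) prove $\mathbb E\hat\tau_+^2\le\kappa$ with $\kappa$ as in (3).

Now take a Bernoulli design and assume $H_0^*(D)$. For a control unit with $w_i=k+1$, the sum defining $g_i$ runs over its treated neighbors. For one with $w_i=k$, it runs over its untreated neighbors. Otherwise $g_i=0$. Thus
$$
-\mu_i/c_i\le g_i\le(k+1)/c_i,
$$
so $\|g_i\|_\infty\le\ell_i$ and $|\partial_jg_i|\le\ell_i\mathbf 1\{j\in\mathcal N_i\cup\{i\}\}$.

In (7), only the at most $D$ coordinates on which $\tilde Y_i$ depends contribute. Restrict $\Xi$ to these coordinates. By independence and the Cauchy–Schwarz inequality, the right side of (7) is then at most $A_D/2$. This gives (2).

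In both cases the average in Algorithm 1 has expectation at most one. Markov's inequality completes the proof. ∎

### A.2 Proof of Theorem 3

Since $v_j=\mathbb E[Z_j(1-p_j)]=\mathbb E[(1-Z_j)p_j]$ and $e_{ij}$ is independent of $Z_j$,
$$
c_i\le(k+1)\,\mathbb P(w_i=k+1),\qquad c_i\le\mu_i\,\mathbb P(w_i=k).
$$
Overlap therefore implies
$$
\mathbb P(w_i=k)\ge\eta,\quad \mathbb P(w_i=k+1)\ge\eta,\quad 1+\mu_i\le\frac{k+1}{\eta},\quad b_j\le\frac{\Delta}{\eta(k+1)}. \tag{8}
$$
It follows that $\sum_{j\in\mathcal N_i\cup\{i\}}b_jv_j\le\Delta/\eta^2$ and $A_D^2\le D\Delta^2/\eta^2$. Moreover,
$$
A_D^2\le\frac\Delta\eta\sum_jb_jv_j\le\frac\Delta\eta\sum_{i\in\mathcal F}\frac{\mu_i}{c_i}\le\frac{\Delta n}{\eta^2}.
$$
As $\Delta\le n$, substitution in (2) gives $\kappa\le\rho_D^2/(2\eta^3)$.

Under Assumption 1, identity (4) gives
$$
\mathbb E[g_i\tilde Y_i]=c_i^{-1}\sum_{j\in\mathcal N_i}\mathbb E[v_je_{ij}\partial_j\tilde Y_i]=y_i(0,k+1)-y_i(0,k).
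$$
Hence $\mathbb E\hat\tau=\tau$. The term $g_i\tilde Y_i$ depends only on the treatments in $\mathcal N_i\cup\{i\}$, and its range has length at most $1/\eta$. Each treatment enters at most $\Delta+1$ terms. The Efron–Stein inequality, $\operatorname{Var}f\le\sum_jv_j\mathbb E(\partial_jf)^2$, now yields
$$
\operatorname{Var}\hat\tau\le\frac{\Delta+1}{n^2\eta^2}\sum_{i\in\mathcal F}(1+\mu_i)\le\frac{2K\rho_D^2}{\eta^3}.
$$
The test rejects whenever $\hat\tau\ge\sqrt{K\kappa/\alpha}$, so the claim follows from Chebyshev's inequality. ∎

### A.3 Monotone populations that imitate harmful spillovers

For $m=(m_0,m_1)\in[0,1]^2$, let $\mathcal P_m$ be the following random population. With independent uniform variables $U_i$ on $[0,1]$, set
$$
y_i(\cdot,w)=\mathbf 1\{U_i\le m_{\mathbf 1\{w>k\}}\}\quad(i\in\mathcal F).
$$
Non-focal outcomes are zero here and in all populations below. Given $z$, the focal outcomes are independent Bernoulli variables, with mean $m_1$ on $\mathcal E(z)$ and $m_0$ elsewhere.

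For a given test, let $F(z,m)$ be the rejection probability under $\mathcal P_m$ given $Z=z$, and put $\Phi(m)=\mathbb EF(Z,m)$. Let $\underline\beta$ be the infimum of its power over $\mathcal A(\delta)$. When $m_1\ge m_0$, we have $n\tau\sim\operatorname{Bin}(n,m_1-m_0)$. Chebyshev's inequality therefore gives
$$
m_1-m_0\ge2\delta\quad\Longrightarrow\quad\Phi(m)\ge\underline\beta-\frac{2}{n\delta}. \tag{9}
$$
We construct random null populations whose data look like those of $\mathcal P_m$ with $m_1>m_0$.

**Construction.** Let $B(z)$ be any function such that $B(z)-|\mathcal E(z)|$ is nondecreasing. Fix integers $J,R\ge1$, a number $\theta\in(0,1]$ and a shift $x\in\mathbb R$. Put
$$
\zeta=\log\frac{1+\theta e^\theta}{1+\theta}.
$$
Then $0<\zeta\le\theta^2$, and $\zeta/\theta^2\to1$ as $\theta\to0$.

For $\mathcal E\subseteq\mathcal F$, let $\nu_{\mathcal E}$ be the law of a random subset of $\mathcal F$ that includes units independently, with odds $\theta e^\theta$ inside $\mathcal E$ and odds $\theta$ outside it. Then
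$$
\nu_{\mathcal E}(T)=\nu_\emptyset(T)\exp\{\theta|T\cap\mathcal E|-\zeta|\mathcal E|\}. \tag{10}
$$
Let $\Pi_1,\dots,\Pi_J$ be independent Poisson processes of pairs $(T,h)\in2^{\mathcal F}\times\mathbb R$, each with intensity $\nu_\emptyset(T)\,e^h\,dh/(2\theta)$. The *height* of a point at assignment $z$ is
$$
h_z=h-\theta|T\cap\mathcal E(z)|-\zeta\{B(z)-|\mathcal E(z)|\}-x .
$$
Let $Q_l(u)$ be the number of points of $\Pi_l$ with height at most $u$. It is finite almost surely. Starting from $u_1=0$ and $\chi_1=0$, define recursively
$$
u_l=R\sum_{a<l}\{\theta Q_a(u_a)+\theta Q_a(u_a-\theta)-1\},
$$
$$
\chi_l=\mathbf 1\{Q_a(u_a)>Q_a(u_a-\theta)\text{ for some }a<l\},
$$
$$
u_{l,o}=u_l+o\,\theta\chi_l\qquad(o=0,\dots,R-1).
$$
All these quantities depend on $z$.

Independently, give each focal unit a stage $\lambda_i$, equal to $l$ with probability $\omega_l=2^{l-1}/(2^J-1)$, and a uniform offset $o_i\in\{0,\dots,R-1\}$. Set $Y_i(z)=0$ if $\Pi_{\lambda_i}$ has a point with
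$$
i\in T\quad\text{and}\quad h_z+\theta\,\mathbf 1\{i\in\mathcal E(z)\}\le u_{\lambda_i,o_i}. \tag{11}
$$
Otherwise set $Y_i(z)=1$.

Informally, each stage places a fair bet on the apparent spillover effect. The stakes $\omega_l$ double until the first win. After that, the offsets average the remaining bets away. The terms in $u_l$ make this switch compatible with monotonicity.

**Lemma 1.** *Almost surely, every $Y_i$ is nonincreasing in $z$. For each fixed $z$, the vector $Y(z)$ has the same law as under $\mathcal P_m$ with a random $m$. The law $\Lambda_{\theta,s}$ of this $m$ depends on $(z,x)$ only through $s=x+\zeta B(z)$.*

*Proof.* Heights are nonincreasing in $z$. By induction on $l$, the quantities $u_l$, $Q_l(u_l)$ and $Q_l(u_l-\theta)$ are nondecreasing in $z$.

Suppose that $z\le z'$ and $\chi_l(z)\ne\chi_l(z')$. Then one of the integer counts in the definition of $u_l$ has increased, so $u_l(z')\ge u_l(z)+R\theta$. Hence each $u_{l,o}$ is nondecreasing in $z$.

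For $i\in T$, the left side of the inequality in (11) is the height with $T\cap\mathcal E(z)$ replaced by $(T\setminus\{i\})\cap\mathcal E(z)$. It is therefore nonincreasing in $z$. This proves the first claim.

Now fix $z$. By (10), the pairs $(T,h_z)$ of each process form a Poisson process with intensity
$$
\nu_{\mathcal E(z)}(T)\,e^{u+s}\,du/(2\theta).
$$
Thus the heights form a Poisson process whose law depends only on $\theta$ and $s$. Given the heights, the sets $T$ are independent with law $\nu_{\mathcal E(z)}$, and the $u_{l,o}$ are fixed. The focal outcomes are then independent Bernoulli variables, with means
$$
m_0=\sum_{l,o}\frac{\omega_l}{R}(1+\theta)^{-Q_l(u_{l,o})},\qquad
m_1=\sum_{l,o}\frac{\omega_l}{R}(1+\theta e^\theta)^{-Q_l(u_{l,o}-\theta)} \tag{12}
$$
outside and inside $\mathcal E(z)$, respectively. ∎

**Lemma 2.** *For each $\varepsilon>0$ there are $J$, $R$ and $c_0,\theta_0\in(0,1]$ such that*
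$$
\Lambda_{\theta,s}(m_1-m_0>c_0\theta)\ge1-\varepsilon\qquad\text{for all }0<\theta\le\theta_0,\ 0\le s\le\theta_0 .
$$

*Proof.* Fix $J$ and $R$, and let $(\theta,s)\to(0,0)$ along any sequence. Put
$$
M_{l,o}=Q_l(u_l+o\theta)-Q_l(u_l+(o-1)\theta),\qquad o=0,\dots,R-1.
$$
The level $u_l$ depends only on earlier processes. Given these, $Q_l(u_l-\theta)$ and the $M_{l,o}$ are independent Poisson variables, with means
$$
\frac{e^{u_l+s-\theta}}{2\theta}\qquad\text{and}\qquad e^{u_l+s+o\theta}\,\frac{1-e^{-\theta}}{2\theta}.
$$
Induction on $l$ now shows that, in probability,
$$
u_l\to0,\qquad \theta Q_l(u_l+o\theta)\to\tfrac12\quad(-1\le o\le R-1).
$$
It also shows that the $M_{l,o}$ converge jointly in law to independent Poisson$(1/2)$ variables, which we denote by the same letters.

Consider one pair $(l,o)$ in (12). Write $Q=Q_l(u_{l,o}-\theta)$ and $M=Q_l(u_{l,o})-Q$. Then
$$
(1+\theta e^\theta)^{-Q}-(1+\theta)^{-Q-M}
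=(1+\theta)^{-Q}\{e^{-\zeta Q}-(1+\theta)^{-M}\}
=\theta e^{-1/2}\big(M-\tfrac12\big)+o_P(\theta).
$$
Let $l^*$ be the first $l$ with $M_{l,0}\ge1$, or $\infty$ if there is none. Let $\bar M_l=R^{-1}\sum_oM_{l,o}$. Since $\chi_l=\mathbf 1\{l>l^*\}$, the variable $e^{1/2}(m_1-m_0)/\theta$ converges in law to
$$
W=\sum_{l\le l^*}\omega_l\big(M_{l,0}-\tfrac12\big)+\sum_{l>l^*}\omega_l\big(\bar M_l-\tfrac12\big),
$$
where both sums are over $l\le J$.

With probability $1-e^{-J/2}$ we have $l^*\le J$. The first sum is then at least
$$
\tfrac12\Big(\omega_{l^*}-\sum_{l<l^*}\omega_l\Big)=\tfrac12\omega_1 .
$$
The absolute value of the second sum is at most $\sum_l\omega_l|\bar M_l-\frac12|$, whose mean is at most $(2R)^{-1/2}$. Hence
$$
\mathbb P(W\le\omega_1/4)\le e^{-J/2}+\frac{4}{\omega_1\sqrt{2R}} .
$$
Choose $J$ and then $R$ to make this less than $\varepsilon$. The sequence was arbitrary, so the portmanteau theorem gives the claim with $c_0=e^{-1/2}\omega_1/4$. ∎

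### A.4 Proof of Theorem 4(a)

Take $B(z)=|\mathcal E(z)|$ or $B(z)=\Delta|z|$, whichever has standard deviation $\sigma$. The second choice is admissible because one more treatment adds at most $\Delta$ units to $\mathcal E$. Subtract a constant so that $\mathbb EB(Z)=0$.

Use the parameters of Lemma 2 and write $\bar F(z,s)=\int F(z,m)\,\Lambda_{\theta,s}(dm)$. By Lemma 1 and the validity of the test,
$$
\mathbb E\,\bar F(Z,x+\zeta B(Z))\le\alpha\qquad\text{for every }x.
$$
Let $t=\sigma/\sqrt\varepsilon$ and integrate over $x\in[-\zeta t,\theta_0+\zeta t]$. Whenever $|B(Z)|\le t$, the argument $x+\zeta B(Z)$ sweeps through all of $[0,\theta_0]$. The complementary event has probability at most $\varepsilon$. Therefore
$$
\frac1{\theta_0}\int_0^{\theta_0}\!\int\Phi(m)\,\Lambda_{\theta,s}(dm)\,ds
\le\alpha+\varepsilon+\frac{2\alpha\theta^2\sigma}{\theta_0\sqrt\varepsilon}. \tag{13}
$$
Choose
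$$
\theta=\min\Big\{\theta_0,\ \Big(\frac{\theta_0\,\varepsilon^{3/2}}{2\alpha\sigma}\Big)^{1/2}\Big\},\qquad \delta=\frac{c_0\theta}2 .
$$
The right side of (13) is at most $\alpha+2\varepsilon$. By Lemma 2 and (9), the left side is at least $\underline\beta-\varepsilon-2/(n\delta)$.

Since $\sigma\le n/2$, we have $n\delta\ge c(\varepsilon)\sqrt n$. Thus $\underline\beta\le\alpha+4\varepsilon$ for $n\ge n_0(\varepsilon)$. Replacing $\varepsilon$ by $\varepsilon/4$ proves the result. ∎

### A.5 Proof of Theorem 4(b)

In this proof, $c_1$ and $C$ denote positive constants that depend only on $(\eta,d)$ and may change from line to line. We use two standard facts about total variation distance.

- The color sequences of $r$ draws with and without replacement, from a two-color urn of size $n$, are within distance $4r/n$ (Diaconis and Freedman, 1980).
- A binomial law with variance $v$ is within distance $C/\sqrt v$ of the normal law with the same mean and variance, rounded to the nearest integer (Chen, Goldstein and Shao, 2011, Chapter 7).

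**1. Bounded $\min(D,n)$.** Under $\mathcal P_{(1/2,1/2)}$ the outcomes do not depend on $z$, so $H_0^*(D)$ holds. By Pinsker's inequality,
$$
\Phi\big(\tfrac12,\tfrac12+2\delta\big)\le\alpha+3\delta\sqrt n.
$$
Take $\delta$ to be a small multiple of $n^{-1/2}$ and apply (9). This proves the claim when $\min(D,n)\le D_0$, for any fixed $D_0$. We may therefore assume that $\min(D,n)$ is large.

**2. Hidden groups.** Let $q_1=q=\mathbb E|\mathcal E(Z)|/n$ and $q_0=1-q$. By (8), both are at least $\eta$. The Efron–Stein inequality gives $\operatorname{Var}|\mathcal E(Z)|\le Cn$.

Fix a small $\gamma\le\eta/4$ and a large integer $G_0$. Put
$$
L=\lfloor\min(D/d,\ \gamma n/G_0)\rfloor,\qquad G=\lfloor\gamma n/L\rfloor\ge G_0,\qquad r=GL\in[\gamma n/2,\gamma n].
$$
Draw focal units $I_1,\dots,I_r$ uniformly without replacement, and divide them in order into $G$ groups of size $L$.

In each group, use an independent copy of the construction in A.3, with the group in place of $\mathcal F$ and with
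$$
J=1,\qquad\theta=L^{-1/4},\qquad B=|\mathcal E|,\qquad x=-\zeta qL.
$$
Give the remaining focal units independent Bernoulli$(1/2)$ outcomes that do not depend on $z$. Every outcome is nonincreasing and depends on at most $Ld\le D$ treatments. Hence $H_0^*(D)$ holds almost surely.

**3. Comparison with $\mathcal P_m$.** For fixed $z$, let $X_l=\mathbf 1\{I_l\in\mathcal E(z)\}$ and $V_l=Y_{I_l}(z)$. For $a=0,1$, define
$$
m_a=\frac12+\frac1{nq_a}\sum_{l\le r}\mathbf 1\{X_l=a\}\big(V_l-\tfrac12\big).
$$
Then $|m_a-\frac12|\le\gamma/(2\eta)\le1/8$. The conditional law of $V$ given $X$ does not depend on $z$, and the construction defines it for every pattern $X$. Let $\Lambda$ be the law of $m$ when the $X_l$ are independent Bernoulli$(q)$ variables. This law does not depend on $z$ either.

For $t\ge1$, call $z$ *typical* if $\big||\mathcal E(z)|-nq\big|\le t\sqrt n$. Atypical assignments have probability at most $C/t^2$.

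Fix a typical $z$. By the urn bound and Pinsker's inequality, the law of $m$ is within $4\gamma+Ct\sqrt\gamma$ of $\Lambda$.

Let $n_{(1)}=|\mathcal E(z)|$ and $n_{(0)}=n-n_{(1)}$. Let $T_1$ and $T_0$ be the outcome totals over $\mathcal E(z)$ and $\mathcal F\setminus\mathcal E(z)$. Given $(X,V)$, these totals are independent shifted binomials, and
$$
\mathbb E[T_a\mid X,V]=\frac{n_{(a)}}2+nq_a\big(m_a-\tfrac12\big),\qquad
\operatorname{Var}(T_a\mid X,V)=\frac{n_{(a)}}4\{1+O(\gamma)\}.
$$
The law $\operatorname{Bin}(n_{(a)},m_a)$ has a mean within $Ct\gamma\sqrt n$ of this mean, and a variance of the same form. For large $n$ we also have $n_{(a)}\ge\eta n/2$. By the normal approximation, the two laws are within $Ct\gamma+C/\sqrt n$ in total variation.

Given $z$, both our random null population and $\int\mathcal P_m\,\Lambda(dm)$ produce binary outcomes that are exchangeable within $\mathcal E(z)$ and within $\mathcal F\setminus\mathcal E(z)$. The distance between their outcome laws therefore equals the distance between their laws of $(T_0,T_1)$. Choosing $t$ large, then $\gamma$ small, and then $n$ large, we conclude from validity that
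$$
\int\Phi(m)\,\Lambda(dm)\le\alpha+\varepsilon. \tag{14}
$$

**4. The size of $m_1-m_0$.** Under $\Lambda$,
$$
nq_0q_1(m_1-m_0)=\sum_{l\le r}(X_l-q)\big(V_l-\tfrac12\big).
$$
This is a sum of $G$ independent copies of $\Gamma=\sum_{l\le L}(X_l-q)(V_l-\frac12)$. By (11) with $J=1$ and $B=|\mathcal E|$, the outcome $V_l$ does not depend on $X_l$. Hence $\mathbb E\Gamma=0$.

Put $X_\bullet=\sum_{l\le L}X_l$ and $s=\zeta(X_\bullet-qL)$. Given $X$, the counts $Q=Q_1(-\theta)$ and $M=Q_1(0)-Q$ are independent Poisson variables, with means
$$
\frac{e^{s-\theta}}{2\theta}\qquad\text{and}\qquad\frac{e^s(1-e^{-\theta})}{2\theta}.
$$
By (12), given $(X,Q,M)$ the $V_l$ are independent with means $a_{X_l}$, where
$$
a_0=(1+\theta)^{-Q-M},\qquad a_1=(1+\theta)^{-Q}e^{-\zeta Q}.
$$
Consequently,
$$
\mathbb E[\Gamma\mid X,Q,M]=q_0q_1L(a_1-a_0)+(X_\bullet-qL)\big(q_0a_1+q_1a_0-\tfrac12\big).
$$
The last term has fourth moment $O(L^2)$, as does $\Gamma-\mathbb E[\Gamma\mid X,Q,M]$. Also $|a_1-a_0|\le\zeta Q+\theta M$. Since $\zeta^2L\le1$, Hoeffding's lemma gives $\mathbb Ee^{4s}\le e^2$. It follows that $\mathbb E|a_1-a_0|^4\le C\theta^4$, and so
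$$
\mathbb E\Gamma^4\le CL^3 .
$$

For a lower bound on the variance, consider the event $\{|X_\bullet-qL|\le\sqrt L,\ Q\le3/\theta\}$. It has probability at least $3/8$, by the inequalities of Chebyshev and Markov. On this event $|s|\le1$, so the values $M=0$ and $M=1$ each have conditional probability at least $c_1$. The corresponding conditional means of $\Gamma$ differ by
$$
q(L-X_\bullet)(1+\theta)^{-Q}\frac{\theta}{1+\theta}\ge c_1L\theta
$$
when $L$ is large. Therefore
$$
\operatorname{Var}\Gamma\ge c_1L^{3/2}.
$$

The standardized third absolute moment of $\Gamma$ is thus bounded. By the Berry–Esseen theorem, for $G_0$ large and $c'>0$ small,
$$
\Lambda(m_1-m_0\ge2\delta)\ge\tfrac12-\varepsilon,\qquad\text{where }\ \delta=c'\,\frac{\sqrt{GL^{3/2}}}{n}.
$$
This $\delta$ is at least $c\min(D,n)^{1/4}n^{-1/2}$ for some $c=c(\varepsilon,\eta,d)>0$. Combining this with (9) and (14) gives $\underline\beta\le2\alpha+5\varepsilon$ for large $n$. Rescaling $\varepsilon$ completes the proof. ∎

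### A.6 Proof of Corollary 1

Since $\Delta\le d$, we have $\rho_D\le\sqrt d\,\min(D,n)^{1/4}n^{-1/2}$. Theorem 3 then gives both upper bounds.

The Efron–Stein inequality gives $\sigma\le d\sqrt n$. Theorem 4(a), applied with $\varepsilon/2$, therefore gives the lower bound in (i). Theorem 4(b), applied with any $\varepsilon<\beta-2\alpha$, gives the lower bound in (ii). ∎
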